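# A completeness theorem for realizability, and the arithmetic of coinduction and Martin-Löf type theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an arithmetical sentence is a theorem of Heyting arithmetic HA if and only if Peano arithmetic proves that a single program realizes it for every partial oracle and every interpretation of falsity. The equivalence persists when transfinite induction is added on both sides. It turns classical ordinal analyses into intuitionistic conservation theorems for all arithmetical sentences. We deduce that strictly positive coinduction is conservative over HA. We also determine the arithmetical theorems of the strictly positive μ-calculus, of Martin-Löf type theory with universes (without W-types), and of CZF.

## 1. Introduction

### 1.1 Previous results

An ordinal analysis of a classical theory normally identifies its arithmetical theorems with those of PA plus transfinite induction. For a constructive theory, the upper bound usually comes from a realizability model built in a classical theory. This identifies the $\Pi^0_2$ theorems. It does not identify the others, since the model also validates Markov's principle and Church's thesis. Full conservation has required separate arguments.

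**Fixed points.** After partial conservation results of Buchholz [Bu] and Rüede and Strahm [RS], Arai [Ar] proved that finitely iterated strictly positive fixed points are conservative over HA. Granberg Olsson and Leigh [GL] gave another proof for one iteration. These fixed points are not assumed least or greatest. With nested least and greatest fixed points of arbitrary positive operators, the strength is that of $\Pi^1_2\text{-CA}_0$, both classically and intuitionistically [Mö, Tu, CD].

**Type theory and set theory.** Goodman's method [Go, Be1] gives conservation over HA for finite-type arithmetic with choice and for type theory without universes [Re]. Otten and van den Berg [OB] treat impredicative universes over higher-order arithmetic. Gordeev [Gd] proved conservation theorems for Friedman's weak set theories. For predicative universes the proof-theoretic ordinals are known: this is Hancock's conjecture, whose upper bounds are due to Aczel [Ac1] and Feferman [Fe]. The ordinal of CZF is also known [GR]. See [Ra] for a survey.

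**Strong theories.** The arithmetical theorems of higher-order arithmetic and of IZF follow over HA from transfinite induction on some primitive recursive well-orderings (Friedman and Ščedrov [FS]; see also [Le]).

### 1.2 New results

HA has symbols for all primitive recursive functions. We write $\top$ for $0=0$ and $\bot$ for $0=1$. For a primitive recursive relation $\prec$, the schema $\mathrm{TI}(\prec)$ is
$$\forall x(\forall y(y\prec x\to\theta(y))\to\theta(x))\to\forall x\,\theta(x).$$
We write $\mathrm{TI}(\mathcal W)$ for a set $\mathcal W$ of such relations, and $\mathrm{TI}(<\alpha)$ for the proper initial segments of the standard notation system for $\alpha$. Schemata always apply to the whole language at hand.

Let $\mathrm{PA}(F,P)$ be PA with a free binary predicate $F$ and a free unary predicate $P$. Let $f(q)$ be the least $a$ with $F(q,a)$, if there is one. Thus $f$ is an arbitrary partial function.

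Write $ex$ for the output of the deterministic machine $e$ on input $x$ with oracle $f$. *A query outside the domain of $f$ causes divergence.* Application associates to the left, and an assertion about a partial term includes that the term is defined. We use a bijective pairing $\langle\cdot,\cdot\rangle$ with projections $r_0,r_1$. Longer tuples nest to the right. Define:

- $r\Vdash s=t$ iff $s=t$ or $P(r)$.
- $r\Vdash A\wedge B$ iff $r_0\Vdash A$ and $r_1\Vdash B$.
- $r\Vdash A\vee B$ iff ($r_0=0$ and $r_1\Vdash A$) or ($r_0\ne0$ and $r_1\Vdash B$).
- $r\Vdash A\to B$ iff $ru\Vdash B$ for every $u\Vdash A$.
- $r\Vdash\forall xA(x)$ iff $rx\Vdash A(x)$ for every $x$.
- $r\Vdash\exists xA(x)$ iff $r_1\Vdash A(r_0)$.

This is Kleene's realizability, with a partial oracle as in [Go] and with falsity reinterpreted as in Friedman's translation [Fr].

**Theorem 1 (Completeness).** *Let $A$ be an arithmetical sentence.*

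*(a) For every set $\mathcal W$ of primitive recursive relations, possibly empty,*
$$\mathrm{HA}+\mathrm{TI}(\mathcal W)\vdash A\quad\Longleftrightarrow\quad \mathrm{PA}(F,P)+\mathrm{TI}(\mathcal W)\vdash e0\Vdash A\ \text{ for some numeral }e.$$

*(b) There is an $e$ with $e0\Vdash A$ for all $f$ and $P$ if and only if $A$ follows over HA from transfinite induction on well-founded primitive recursive relations.*

Both parameters are needed. If $P$ is empty, Markov's principle is realized. If $f$ is empty, Church's thesis is realized.

The theory on the right of (a) is classical, and this is what makes the theorem useful. Put
$$\gamma_0=\varepsilon_0,\qquad\gamma_{n+1}=\varphi_{\gamma_n}(0),\qquad\beta_n=\psi_0(\varepsilon_{\Omega_n+1})\quad(n\ge1).$$
Then $\sup\gamma_n=\Gamma_0$, $\beta_1$ is the Bachmann–Howard ordinal, and $\sup\beta_n=\psi_0(\Omega_\omega)$.

Let SP be HA with arbitrarily nested and interleaved strictly positive least and greatest fixed points, with full induction and coinduction. Section 4 divides it into levels $\mathrm{SP}_n$. The theory $\mathrm{SP}_0$ is the part with only greatest fixed points. The level counts nesting through antecedents of implications and ignores alternation of $\mu$ and $\nu$.

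**Theorem 2.** *$\mathrm{SP}_0$ is conservative over HA. For $n\geq1$, the arithmetical theorems of $\mathrm{SP}_n$ are exactly those of $\mathrm{HA}+\mathrm{TI}(<\beta_n)$. Those of SP are exactly those of $\mathrm{HA}+\mathrm{TI}(<\psi_0(\Omega_\omega))$.*

The first assertion contains Arai's theorem, and its proof uses no ordinals. By contrast, $\mathrm{SP}_1$ with classical logic is the full classical μ-calculus, of strength $\Pi^1_2\text{-CA}_0$.

Let $\mathrm{ML}_n$ be extensional Martin-Löf type theory [ML] with $N,N_k,\Pi,\Sigma,+,\mathrm{Id}$ and $n$ universes, without W-types. As usual, universes have no elimination rule. Let $\mathrm{ML}_1V$ be $\mathrm{ML}_1$ with Aczel's type of iterative sets. Arithmetical sentences are read as types.

**Theorem 3.** *(a) For $n\ge1$, the arithmetical theorems of $\mathrm{ML}_n$ are exactly those of $\mathrm{HA}+\mathrm{TI}(<\gamma_n)$. Those of $\bigcup_n\mathrm{ML}_n$ are exactly those of $\mathrm{HA}+\mathrm{TI}(<\Gamma_0)$. The same holds for the intensional theories.*

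*(b) The arithmetical theorems of each of $\mathrm{ML}_1V$, CZF and $\mathrm{CZF}+\mathrm{RDC}$ are exactly those of $\mathrm{HA}+\mathrm{TI}(<\beta_1)$.*

Part (a) extends Hancock's conjecture from ordinals to all arithmetical sentences. It also shows that function extensionality and equality reflection add no arithmetical theorems to these theories. To my knowledge Theorems 1, 2 and 3(a) are new. Theorem 3(b) is close in spirit to Gordeev's results and is included because the same proof gives it.

### 1.3 Quoted results

Besides textbook facts about realizability, forcing and the recursive model of type theory without universes [TD, Be2], the applications use the following. Here $n\ge1$. The theories $\widehat{\mathrm{ID}}_n$ and $\mathrm{ID}_n$ are the classical theories of $n$ iterated positive fixed points and least fixed points, respectively. We use their usual relativized forms, in which the free predicates $F,P$ may occur in operators. We put $\mathrm{ID}_0=\mathrm{PA}(F,P)$.

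- **(Q1)** $\widehat{\mathrm{ID}}_n$ is conservative over $\mathrm{PA}(F,P)+\mathrm{TI}(<\gamma_n)$ [Fe, JKSS].
- **(Q2)** $\mathrm{ID}_n$ is conservative over $\mathrm{PA}(F,P)+\mathrm{TI}(<\beta_n)$ [BFPS].
- **(Q3)** Intensional type theory with $n$ universes proves $\mathrm{TI}(<\gamma_n)$ [Je, Ha].
- **(Q4)** The intuitionistic theory of $n$ iterated accessibility inductive definitions proves $\mathrm{TI}(<\beta_n)$ [BP, BFPS].
- **(Q5)** Aczel's interpretation in $\mathrm{ML}_1V$ validates CZF and relativized dependent choice, RDC. In CZF, every inductive definition has a least closed class [Ac2].

Theorem 1 uses none of these.

## 2. Soundness

We write $\Lambda x.t$ for the index supplied by the s-m-n theorem. It is always defined and is computed without the oracle. The recursion theorem is likewise uniform in $f$.

Let $S$ extend $\mathrm{PA}(F,P)$ and have induction for all its formulas. Say that $\theta(\vec x)$ is *realized in $S$* if $S\vdash\forall\vec x\,(e\langle\vec x\rangle\Vdash\theta(\vec x))$ for some $e$. The empty tuple is $0$.

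**Lemma 4.** *Extend the language of HA by atoms $X(t)$, and define $r\Vdash X(t)$ by formulas of $S$. Suppose each $\bot\to X(x)$ is realized. Then the realized formulas are closed under intuitionistic logic with equality, and they include the axioms of HA and full induction. If $S$ proves $\mathrm{TI}(\prec)$, they include $\mathrm{TI}(\prec)$.*

*Proof.* Kleene's realizers for minimal logic and induction do not depend on the clause for atoms. The identity realizes $\bot\to s=t$. By induction on $\theta$ we obtain a realizer of every $\bot\to\theta$.

For $x=y\to(\theta(x)\to\theta(y))$, test whether $x=y$. If so, use the identity. Otherwise the given realizer of $x=y$ realizes $\bot$, and we use ex falso.

The remaining axioms of HA are equations or implications between equations. Evaluate the conclusion. If it is true, return $0$. Otherwise the premise is false, and we return its realizer.

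Finally, let $s$ realize the premise of $\mathrm{TI}(\prec)$. Let $a(y,p)$ be the realizer of $\theta(y)$ computed from $p\Vdash\bot$. By the recursion theorem choose $h$ with
$$hx\simeq s\,x\,(\Lambda y.\Lambda p.\ \text{if }y\prec x\text{ then }hy\text{ else }a(y,p)).$$
Then $hx\Vdash\theta(x)$ by $\mathrm{TI}(\prec)$ in $S$. ∎

This proves the implications from provability to realizability in Theorem 1.

## 3. Completeness

We use a program as a strategy in a Lorenzen-style dialogue, answering its oracle queries as they arise. The tree of plays is a locally correct intuitionistic derivation with the ω-rule. Any infinite play yields $f$ and $P$ for which the program fails.

Related connections between uniform realizers and strategies or proofs appear in [GM], for prenex formulas in Krivine's classical realizability, and in [CB], for predicate logic.

### 3.1 Normal formulas

The formula $\top$ is *normal of depth* $0$. If $B,C$ are normal of depth $k$ and $R$ is an equation, then
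$$\forall x\,(B\to\exists y\,(R\wedge C))$$
is normal of depth $k+1$.

**Lemma 5.** *Every arithmetical formula is equivalent in HA to a normal formula of positive depth.*

*Proof.* There are provable normal sentences of every depth. Using these, the equation $\top$ and vacuous quantifiers, the displayed form expresses each of $R$, $C$, $B\to C$, $\forall xC$ and $\exists yC$. In particular, depth can be increased at will.

Two normal formulas $A_0,A_1$ of equal depth have the same shape. Combining corresponding equations by cases on a new variable $z$ gives a normal $A(z)$ that is equivalent to $A_0$ if $z=0$ and to $A_1$ otherwise. Then $\forall zA(z)$ expresses their conjunction and $\exists zA(z)$ their disjunction. ∎

Suppose $e0\Vdash A$, and let $A'$ be a normal equivalent of positive depth. Lemma 4 gives $d$ with $d0\Vdash A\to A'$, and then $\Lambda x.\,d0(e0)x$ realizes $A'$. So it suffices to consider a normal sentence $A$ and a numeral $r^\circ$ proposed as its realizer. Fix these for the rest of the section.

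Let $\mathcal S$ be the set of numerical instances of the normal subformulas from which $A$ is built. An instance is coded by its subformula and the values of the free variables. There are finitely many subformulas. Hence, for $D\in\mathcal S$, both "$D$ is true" and "$r\Vdash D$" are expressible by a finite case distinction.

Write each $D\in\mathcal S$ other than $\top$ as
$$\forall x\,\big(D^-(x)\to\exists y\,(R_D(x,y)\wedge D^+(x,y))\big).$$
Then $r\Vdash D$ says that every $rx$ is defined and that
$$u\Vdash D^-(x)\ \Longrightarrow\ rxu=\langle y,p,v\rangle\ \text{ with }\ R_D(x,y)\vee P(p)\ \text{ and }\ v\Vdash D^+(x,y).\tag{1}$$
Choose indices $c(k,D)$, primitive recursively, such that $c(k,D)\,x$ is always defined and
$$c(k,D)\,x\,u\simeq f\langle k,D,x,u\rangle .$$

### 3.2 The tree of plays

A *position* contains:

- a finite set $\Gamma\subseteq\mathcal S$ of hypotheses;
- a finite partial function $g$, recording answered queries;
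- a finite set $Z$ of refused queries;
- either a *claim* $(r,D)$, or a *run* with goal $(D,x)$. A run is a configuration of a universal oracle machine.

The initial position has $\Gamma,g,Z$ empty and claim $(r^\circ,A)$. Successors are given by the following rules. Data not mentioned are unchanged.

1. A claim $(r,\top)$ has no successor. Any other claim $(r,D)$ has one successor for each $x$: add $D^-(x)$ to $\Gamma$ and start the computation of $r\,x\,c(0,D^-(x))$, with goal $(D,x)$.

2. If the run makes an internal step or a query in $\operatorname{dom}g$, perform that step, using $g$ for the answer.

3. Suppose the run makes a query $q=\langle0,E,z,u\rangle$ with $E\in\Gamma$, $E\ne\top$ and $q\notin\operatorname{dom}g\cup Z$. There are two kinds of successor.
   - *Refuse.* Add $q$ to $Z$ and replace the run by the claim $(u,E^-(z))$.
   - *Answer*, for any $y$ with $R_E(z,y)$. Add $E^+(z,y)$ to $\Gamma$, set $g(q)=\langle y,0,c(0,E^+(z,y))\rangle$, and continue the run with this answer.

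4. If a run with goal $(D,x)$ has halted with output $\langle y,p,v\rangle$ and $R_D(x,y)$ holds, replace it by the claim $(v,D^+(x,y))$.

5. Any other query or output makes the position *stuck*. A stuck position is its own only successor.

The successor relation is primitive recursive. Let $\mathcal T$ be the tree of finite plays from the initial position, which is represented by the empty sequence. Along a play, $\Gamma,g,Z$ increase and $\operatorname{dom}g$ stays disjoint from $Z$.

Call a claim position *valid* if the truth of all members of $\Gamma$ implies $D$. Call a run position with goal $(D,x)$ *valid* if their truth implies $\exists y(R_D(x,y)\wedge D^+(x,y))$. Validity of the initial position is equivalent to $A$.

**Lemma 6.** *HA proves that a position is valid whenever all its successors are valid.*

*Proof.* Rule 1 is introduction of $\forall$ and $\to$. Rule 4 is introduction of $\exists$ and $\wedge$. Rules 2 and 5 do not change the assertion.

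For rule 3, assume $\Gamma$. The refusing successor gives $E^-(z)$. Since $E\in\Gamma$, there is a $y$ with $R_E(z,y)$ and $E^+(z,y)$. The answering successor for this $y$ gives the goal. ∎

### 3.3 An infinite play refutes the program

For a new predicate $H$, let $\mathrm{Path}(H)$ say that $H(\langle\rangle)$, that any two members of $H$ are comparable sequences, and that
$$\forall t\,\big(H(t)\to t\in\mathcal T\wedge\exists m\,H(t^\frown m)\big).$$

**Lemma 7.** *There are definitions of $f$ and $P$, arithmetical in $H$, for which $\mathrm{PA}(H)$ proves $\mathrm{Path}(H)\to r^\circ\nVdash A$.*

*Proof.* Let $\Gamma_\infty,g_\infty,Z_\infty$ be the unions along the infinite play $H$. The play contains at most one stuck position. Let $K$ be the least positive number that differs from the first component of its query, if it is stuck at a query, and from the middle component of its output, if it is stuck at an output. If there is no stuck position, let $K=1$.

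Put $P=\{K\}$. Let $f$ extend $g_\infty$ as follows. If $q=\langle k,E,z,u\rangle\notin\operatorname{dom}g_\infty\cup Z_\infty$, with $E\in\mathcal S\setminus\{\top\}$, and either $k=K$, or $k=0$ and $E\in\Gamma_\infty$, put
$$f(q)=\langle0,K,c(K,E^+(z,0))\rangle .\tag{2}$$
Elsewhere $f$ is undefined.

In particular, $f$ is undefined on every refused query. It is also undefined on a stuck query: its first component is not $K$, rules 2 and 3 do not apply to it, and $\Gamma,g,Z$ never change afterwards.

By (1), (2) and induction on depth,
$$c(K,D)\Vdash D\quad\text{for every }D\in\mathcal S.\tag{3}$$
We prove the following simultaneously by induction on the depth of $D$.

**(i)** If $D\in\Gamma_\infty$, then $c(0,D)\Vdash D$.

**(ii)** If the claim $(r,D)$ occurs in the play, then $r\nVdash D$.

For $D=\top$, (i) is trivial, and (ii) is vacuous because the play is infinite. Let $D\neq\top$.

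For (i), suppose $u\Vdash D^-(x)$, and put $q=\langle0,D,x,u\rangle$. If $q$ had been refused, the claim $(u,D^-(x))$ would occur, contradicting (ii) at smaller depth. If $q$ was answered, then $f(q)=\langle y,0,c(0,D^+(x,y))\rangle$, where $R_D(x,y)$ holds and $D^+(x,y)\in\Gamma_\infty$. This value satisfies (1) by (i) at smaller depth. Otherwise $f(q)$ is given by (2), and it satisfies (1) by $P(K)$ and (3).

For (ii), the next move adds some $D^-(x)$ to $\Gamma$. By (i) at smaller depth, $u=c(0,D^-(x))$ realizes $D^-(x)$. Since $f\supseteq g_\infty$, the ensuing run follows the computation of $rxu$ with oracle $f$. There are four possibilities.

- The run takes infinitely many machine steps. Then $rxu$ is undefined.
- It reaches a query that is refused or stuck. Again $rxu$ is undefined.
- It is stuck at an output $\langle y,p,v\rangle$. Then $R_D(x,y)$ is false and $p\ne K$.
- It outputs $\langle y,p,v\rangle$, and the play moves to the claim $(v,D^+(x,y))$. Then $v\nVdash D^+(x,y)$ by (ii) at smaller depth.

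In each case (1) fails. This proves (ii), which we apply to the initial claim.

The induction on depth has a fixed finite length, and each step concerns formulas arithmetical in $H$. So the argument is a proof in $\mathrm{PA}(H)$. ∎

### 3.4 Returning to intuitionistic logic

Call $\psi$ *progressive* if, for each $s\in\mathcal T$, $\psi(s)$ holds whenever $\psi$ holds at all immediate extensions of $s$ in $\mathcal T$.

The next lemma is of a known kind; compare [Br]. Its proof uses the forcing version of Friedman's translation due to Coquand and Hofmann [CH].

**Lemma 8.** *Suppose $\mathrm{PA}(H)+\mathrm{TI}(\mathcal W)\vdash\neg\mathrm{Path}(H)$. For every arithmetical $\psi$, the theory $\mathrm{HA}+\mathrm{TI}(\mathcal W)$ proves that if $\psi$ is progressive, then $\psi(\langle\rangle)$.*

*Proof.* Let $\mathrm{Path}'$ be $\mathrm{Path}$ with $\neg\neg\exists m$ in place of $\exists m$. It intuitionistically implies the negative translation of $\mathrm{Path}$. Negative translation preserves the induction and TI schemata. Hence
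$$\mathrm{HA}(H)+\mathrm{TI}(\mathcal W)\vdash\neg\mathrm{Path}'(H).\tag{4}$$

Work in $\mathrm{HA}+\mathrm{TI}(\mathcal W)$, and assume $\psi$ is progressive. Let $Q(s)$ say that $\psi(t)$ holds for all $t\sqsupseteq s$ in $\mathcal T$. Then $Q$ is progressive and is preserved under extension.

Define Kripke forcing over $\mathcal T$, with constant domain, by
$$s\models a=b\iff a=b\vee Q(s),\qquad s\models H(t)\iff t\sqsubseteq s\vee Q(s).$$
Implication quantifies over extensions in $\mathcal T$. The other clauses are pointwise. Thus $s\models\bot$ iff $Q(s)$, and in that case $s$ forces every formula.

Intuitionistic logic and the basic axioms are therefore forced. If $s$ forces the premise of an induction or TI axiom for $\theta$, the same axiom for the formula $s\models\theta(x)$ shows that $s$ forces its conclusion. Here we use that if an extension forces $y\prec x$, then either $y\prec x$ or that extension forces everything.

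We check that $\mathrm{Path}'(H)$ is forced. Only the clause with $\neg\neg\exists m$ needs an argument. Suppose $t\sqsubseteq s$ and $s\models\neg\exists mH(t^\frown m)$. We must show $Q(s)$. If $s\neq t$, then $s$ forces $\exists mH(t^\frown m)$, so $Q(s)$. If $s=t$, the same reasoning gives $Q$ at every immediate extension of $s$, so $Q(s)$ by progressiveness.

By (4), the root forces $\bot$. Hence $Q(\langle\rangle)$, and so $\psi(\langle\rangle)$. ∎

**Proof of Theorem 1.** For (a), suppose $\mathrm{PA}(F,P)+\mathrm{TI}(\mathcal W)$ proves $r^\circ\Vdash A$. Substitute the definitions from Lemma 7 for $F$ and $P$. This gives a proof of $\neg\mathrm{Path}(H)$ in $\mathrm{PA}(H)+\mathrm{TI}(\mathcal W)$. Let $\psi(s)$ say that the last position of $s$ is valid. By Lemmas 6 and 8, $\mathrm{HA}+\mathrm{TI}(\mathcal W)\vdash A$.

For (b), if $r^\circ\Vdash A$ for all $f,P$, then $\mathcal T$ is well-founded by Lemma 7. Transfinite induction on $\mathcal T$ and Lemma 6 prove $A$.

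The converses follow from Lemma 4. ∎

## 4. Induction and coinduction

### 4.1 The theories

Extend arithmetic by atoms $X(t)$, for predicate variables $X$, and by formulas $(\mu Xx.\varphi)(t)$ and $(\nu Xx.\varphi)(t)$. Number parameters are allowed.

Call a formula *closed* if it has no free predicate variables. We require every antecedent of an implication to be closed. This is strict positivity.

The formulas of SP are the closed formulas. Its axioms are those of HA, with full induction, and the following, where $\mu=\mu Xx.\varphi$, $\nu=\nu Xx.\varphi$, and $\psi$ is arbitrary:
$$\varphi(\mu)\subseteq\mu,\qquad\varphi(\psi)\subseteq\psi\to\mu\subseteq\psi,$$
$$\nu\subseteq\varphi(\nu),\qquad\psi\subseteq\varphi(\psi)\to\psi\subseteq\nu.$$

An antecedent is *active in $\varphi$* if its implication lies in no closed subformula of $\varphi$. Define the *level* $\ell(\varphi)$ recursively. Let $\rho(\varphi)$ be the largest level of an active antecedent, or $0$ if there is none. Equations and atoms $X(t)$ have level $0$. The level of any other formula is the maximum level of its immediate subformulas, except that
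$$\ell((\mu Xx.\varphi)(t))=\max(\ell(\varphi),\rho(\varphi)+1).$$

The theory $\mathrm{SP}_n$ is SP restricted to formulas of level at most $n$. Substituting a closed formula for a predicate variable creates no active antecedents, so this language is closed under the substitutions in the axioms.

### 4.2 Realizability in $\mathrm{ID}_n$

Sets below are given by formulas of $\mathrm{ID}_n$, and statements about all sets are schemata. For a predicate $\psi(x)$, put $\psi^*=\{\langle r,x\rangle:r\Vdash\psi(x)\}$. A free predicate variable $X$ is assigned an arbitrary set $X^*$.

The point of the next lemma is that a realizer has already made all the existential choices. Its dependence on the sets $X^*$ is therefore purely universal. This is a realizability version of the representation of strictly positive types by containers [AAG].

**Lemma 9.** *Realizability extends to the formulas of level at most $n$ so that $\mathrm{ID}_n$ proves the following.*

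*(i) If the free predicate variables of $\varphi$ are among $X_1,\dots,X_m$, then $r\Vdash\varphi$ is equivalent to*
$$C\wedge\bigwedge_i\forall w\,(R_i(w)\to w\in X_i^*).$$
*Here $C$ is a formula of $\mathrm{ID}_{\ell(\varphi)}$ and each $R_i$ is a formula of $\mathrm{ID}_{\rho(\varphi)}$. They may contain $r$ and number parameters, but no $X_i^*$.*

*(ii) The sets $(\mu Xx.\varphi)^*$ and $(\nu Xx.\varphi)^*$ are fixed points of*
$$\Theta(Y)=\{\langle r,x\rangle: r0\Vdash\varphi\vee\bot\ \text{ when }X^*=Y\}.$$
*The first is contained in every $Y$ with $\Theta(Y)\subseteq Y$. The second contains every $Y$ with $Y\subseteq\Theta(Y)$.*

*Proof.* We use induction on formulas. Once realizability of a closed formula is defined, we take it as $C$ and take all $R_i$ false. For $X_i(t)$, take $R_i(w)$ to be $w=\langle r,t\rangle$.

The form in (i) is preserved by conjunction. It is preserved by $\exists$, through substitution of $r_0,r_1$, and by $\vee$, through cases on $r_0$. For $B\to\theta$, take
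$$C\equiv\forall u\,(u\Vdash B\to C^\theta(ru)),\qquad R_i(w)\equiv\exists u\,(u\Vdash B\wedge R_i^\theta(ru,w)).$$
If the implication is not closed, then $B$ is active, so the bound on $R_i$ holds. The case of $\forall$ is the same without $B$.

For fixed points, write $\Box_RY=\{u:\forall w(R(u,w)\to w\in Y)\}$. By the induction hypothesis,
$$\Theta(Y)=D\cap\Box_RY,\qquad\text{where } D=C\cap\bigcap_i\Box_{R_i}X_i^*.$$
Let $\bar R$ be the reflexive transitive closure of $R$, defined using finite sequences. Let $\mathrm{Acc}_R$ be the least fixed point of $\Box_R$. It is available in $\mathrm{ID}_{\rho(\varphi)+1}$ and does not depend on the $X_i^*$. Define
$$\nu^*=\Box_{\bar R}D,\qquad\mu^*=\mathrm{Acc}_R\cap\Box_{\bar R}D.\tag{5}$$

Both sets are fixed points, because $\Box_{\bar R}D=D\cap\Box_R\Box_{\bar R}D$ and $\Box_R$ preserves intersections. If $Y\subseteq\Theta(Y)$, induction on the length of $R$-paths gives $Y\subseteq\nu^*$. If $\Theta(Y)\subseteq Y$, induction on $\mathrm{Acc}_R$ for the formula $u\in\nu^*\to u\in Y$ gives $\mu^*\subseteq Y$.

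Finally,
$$\Box_{\bar R}D=\Box_{\bar R}C\cap\bigcap_i\Box_{\bar R;R_i}X_i^*,$$
where $\bar R;R_i$ is the composite relation. So both sets in (5) have the form and the levels required by (i). ∎

Since (ii) characterizes the fixed points, realizability commutes with substitution: substituting $\psi$ for $X$ amounts to setting $X^*=\psi^*$.

**Lemma 10.** *Every theorem of $\mathrm{SP}_n$ is realized in $\mathrm{ID}_n$.*

*Proof.* We use the usual programs for recursion and corecursion; compare [BT]. Write $h:U\to V$ if $\langle r,x\rangle\in U$ implies $\langle hxr,x\rangle\in V$.

First we construct, by induction on $\varphi$, a program $m_\varphi$ with this property: if $h_i:U_i\to V_i$ for all $i$, then $m_\varphi(\vec h;\cdot)$ sends realizers of $\varphi$ under $\vec X^*=\vec U$ to realizers under $\vec X^*=\vec V$. Number arguments are suppressed.

At $X_i(t)$, apply $h_i$. At closed formulas, use the identity. For $\wedge,\vee,\exists$, act on components. For $\forall x\theta$ and $B\to\theta$, send $r$ to $\Lambda u.m_\theta(\vec h;ru)$.

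For a fixed point with body $\varphi$, put $\theta=\varphi\vee\bot$. Let $\Theta_U,\Theta_V$ be the two operators. Choose $k$ with
$$kxr=\Lambda z.\,m_\theta(\vec h,k;r0).$$
By the induction hypothesis, $k:Y\to Y'$ implies $k:\Theta_U(Y)\to\Theta_V(Y')$. So the preimage $Y$ of $\mu\Theta_V$ under $k$ satisfies $\Theta_U(Y)\subseteq Y$. Likewise the image $Y'$ of $\nu\Theta_U$ satisfies $Y'\subseteq\Theta_V(Y')$. Thus $k$ works for both fixed points. This completes the construction.

Now consider the axioms, again with $\theta=\varphi\vee\bot$. The maps $r\mapsto r0$ and $s\mapsto\Lambda z.s$ realize $\sigma(x)\leftrightarrow\theta(\sigma,x)$ for $\sigma=\mu,\nu$. The map $p\mapsto\Lambda z.\langle1,p\rangle$ realizes $\bot\to\sigma(x)$. So Lemma 4 applies, and we may replace $\varphi$ by $\theta$ in the axioms. Only induction and coinduction remain.

Given $s\Vdash\theta(\psi)\subseteq\psi$, choose $k$ with $kxr\simeq sx(m_\theta(k;r0))$. The preimage $Y$ of $\psi^*$ under $k$ satisfies $\Theta(Y)\subseteq Y$. Hence $k:\mu^*\to\psi^*$.

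Given $s\Vdash\psi\subseteq\theta(\psi)$, choose $k$ with $kxr=\Lambda z.m_\theta(k;sxr)$. The image $Y$ of $\psi^*$ under $k$ satisfies $Y\subseteq\Theta(Y)$. Hence $k:\psi^*\to\nu^*$.

In both cases $\Lambda x.\Lambda r.kxr$ is computed from $s$ and realizes the conclusion. ∎

**Proof of Theorem 2.** Let $A$ be an arithmetical theorem of $\mathrm{SP}_n$. By Lemma 10, $\mathrm{ID}_n\vdash e0\Vdash A$ for some $e$. This is a sentence of $\mathrm{PA}(F,P)$. If $n=0$, Theorem 1 gives $\mathrm{HA}\vdash A$. If $n\ge1$, (Q2) and Theorem 1 give $\mathrm{HA}+\mathrm{TI}(<\beta_n)\vdash A$.

Conversely, the accessibility predicate $\mu Xx.(B(x)\wedge\forall y(C(x,y)\to X(y)))$ has level at most $k+1$ when $B,C$ have level at most $k$. So (Q4) applies to $\mathrm{SP}_n$. The assertion about SP follows by taking unions. ∎

## 5. Type theory and set theory

We build the universes in an auxiliary intuitionistic fixed point theory, whose arithmetic is bounded by Theorem 1.

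### 5.1 Paired fixed points

An occurrence of a predicate is *positive* or *negative* according as it lies in an even or an odd number of antecedents.

Put $\mathrm{FIX}_0=\mathrm{HA}$. Let $\Phi(X,Y,x)$ be any formula in the language of $\mathrm{FIX}_n$ with additional predicates $X,Y$, where $X$ occurs only positively and $Y$ only negatively. The theory $\mathrm{FIX}_{n+1}$ adds, for each such $\Phi$, symbols $I,J$ and axioms
$$I(x)\leftrightarrow\Phi(I,J,x),\qquad J(x)\leftrightarrow\Phi(J,I,x).\tag{6}$$
The logic is intuitionistic, with full induction. Separating the two variances in this way is familiar from Aczel's work [Ac1] and from domain theory [Pi].

The theory $\mathrm{FIX}^\mu$ extends $\mathrm{FIX}_1$ by predicates $\mu Zx.\Psi$, with closure and full induction. Here $\Psi$ is in the language of $\mathrm{FIX}_1$ with $Z$, and $Z$ is strictly positive. We also require:

$(*)$ Each active antecedent of $\Psi$ contains none of the symbols $I$, and contains the symbols $J$ only positively.

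**Proposition 11.** *For $n\ge1$, every arithmetical theorem of $\mathrm{FIX}_n$ is provable in $\mathrm{HA}+\mathrm{TI}(<\gamma_n)$. Every arithmetical theorem of $\mathrm{FIX}^\mu$ is provable in $\mathrm{HA}+\mathrm{TI}(<\beta_1)$.*

*Proof.* Realizability preserves polarity. Thus $r\Vdash\Phi(X,Y,x)\vee\bot$ defines an operator $\Phi^*(X^*,Y^*)$ that is positive in $X^*$ and negative in $Y^*$. The system
$$I^*=\Phi^*(I^*,\neg L),\qquad L=\neg\Phi^*(\neg L,I^*)\tag{7}$$
is positive in $I^*$ and $L$, and can be coded as one fixed point equation. Put $J^*=\neg L$. Classically, $J^*=\Phi^*(J^*,I^*)$.

Identity maps now realize (6) with $\Phi\vee\bot$ in place of $\Phi$. Ex falso for $I,J$ is realized by $p\mapsto\langle1,p\rangle$, so (6) itself is realized by Lemma 4. Proceeding level by level, we realize $\mathrm{FIX}_n$ in $\widehat{\mathrm{ID}}_n$. Now apply (Q1) and Theorem 1.

For $\mathrm{FIX}^\mu$, interpret each $\mu Zx.\Psi$ by (5). Its relation $R$ is built by $\wedge,\vee,\exists$ from formulas of $\mathrm{PA}(F,P)$ and the realizability formulas of active antecedents. By $(*)$, $R$ does not contain $I^*$ and contains $L$ only negatively. Hence the equation $\mathrm{Acc}_R=\Box_R\mathrm{Acc}_R$ is positive in all its unknowns.

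A derivation involves finitely many such equations and systems (7). Take their simultaneous least fixed point in $\mathrm{ID}_1$. Each $\mathrm{Acc}_R$ satisfies its own induction schema: if $\Box_RY\subseteq Y$, then replacing $\mathrm{Acc}_R$ by $Y$ leaves the tuple closed, because no other equation mentions $\mathrm{Acc}_R$. The proofs of Lemmas 9 and 10 therefore apply. Finish with (Q2) and Theorem 1. ∎

### 5.2 Adding witnesses

Let $\mathsf T$ be $\mathrm{FIX}_n$ or $\mathrm{FIX}^\mu$, and fix finitely many arithmetical formulas $B_i(z,y)$. Form $\mathsf T[G]$ in the same way as $\mathsf T$, over a language with an additional binary predicate $G$, which may occur in operators. Add axioms saying that $G$ is single-valued and that
$$\exists yB_i(z,y)\to\exists y\,(G(\langle i,z\rangle,y)\wedge B_i(z,y)).\tag{8}$$

**Lemma 12.** *$\mathsf T[G]$ is arithmetically conservative over $\mathsf T$.*

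*Proof.* We extend Goodman's forcing [Go, Be1] to the fixed points. A *condition* is a coded finite partial function $p$ such that $p\langle i,z\rangle=y$ implies $B_i(z,y)$. For a predicate $\theta$ on conditions, put
$$(j\theta)(p)\equiv\forall q\supseteq p\ \exists r\supseteq q\ \theta(r).$$
Equations are forced when true. Forcing of $G(a,b)$ is $j$ applied to $r(a)=b$. The clauses for $\wedge,\forall,\to$ are Kripke's. Those for $\vee,\exists$ are $j$ applied to the pointwise clauses.

As usual, forcing is monotone, fixed by $j$, and sound for intuitionistic logic and induction. For arithmetical $B$, induction on $B$ gives $(p\models B)\leftrightarrow B$.

Single-valuedness is forced because two forced values occur in a common extension. For (8), suppose $B_i(z,y)$. Any condition either already has a correct value at $\langle i,z\rangle$ or can be extended by the value $y$.

Interpret forcing of each fixed point atom $X(t)$ as $j$ applied to $X'(r,t)$, for a new predicate $X'$. Then "$r\models\Phi(X,Y,x)$" is an operator on pairs $\langle r,x\rangle$. This translation preserves levels, polarities, strict positivity and $(*)$. We may therefore take $I',J'$ to be the paired fixed points of the translated operator. Since forcing is fixed by $j$, the axioms (6) are forced.

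For $V=\mu Zx.\Psi$, let $V'$ be the least fixed point of the translated operator. Closure is forced as before. Suppose $p$ forces $\Psi(\psi)\subseteq\psi$. The predicate

"if $r$ is a condition extending $p$, then $r\models\psi(x)$"

is closed under the translated operator, because forcing at $r$ refers only to extensions of $r$. So it contains $V'$. Applying $j$ shows that $p$ forces $V\subseteq\psi$.

Thus the empty condition forces every theorem of $\mathsf T[G]$, provably in $\mathsf T$. ∎

### 5.3 The model

Work in $\mathsf T[G]$. From now on, application is computation with oracle $G$.

A *PER* is a definable symmetric and transitive relation on numbers. A *family* over a PER $A$ assigns a PER $B_u$ to each $u$ with $A(u,u)$, so that $A(u,v)$ implies $B_u=B_v$. Equality of PERs means coextensiveness. Define
$$\begin{aligned}
N(x,y)&\equiv x=y,\qquad N_k(x,y)\equiv x=y<k,\\
\Pi(A,B)(x,y)&\equiv\forall u,v\,(A(u,v)\to B_u(xu,yv)),\\
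\Sigma(A,B)(x,y)&\equiv A(x_0,y_0)\wedge B_{x_0}(x_1,y_1),\\
(A+B)(x,y)&\equiv(x_0=y_0=0\wedge A(x_1,y_1))\vee(x_0=y_0=1\wedge B(x_1,y_1)),\\
\mathrm{Id}(A,u,v)(x,y)&\equiv x=y=0\wedge A(u,v).
\end{aligned}$$

These clauses give the standard recursive model of extensional type theory without universes [Be2, Ch. XI; TD, Ch. 11]. Contexts are PERs and types are families. Terms of type $B$ in context $A$ are elements of $\Pi(A,B)$, compared by that PER. Soundness uses only intuitionistic logic, induction and the laws of partial application. It therefore holds with our oracle and for PERs defined by arbitrary formulas. We must supply the universes and the type $V$.

**Universes.** Suppose $U_j$ and its decoding $a\mapsto I^j_a$ have been defined for $1\le j<i$. Write $X_a(x,y)$ for $X\langle a,x,y\rangle$. Using distinct tags for the codes, define $\Phi(X,Y)_a$ as follows.

| Code $a$ | $\Phi(X,Y)_a$ |
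|---|---|
| $\mathsf n$, $\mathsf n_k$ | $N$, $N_k$ |
| $\pi(b,g)$ | $\Pi(Y_b,\ u\mapsto X_{gu})$ |
| $\sigma(b,g)$ | $\Sigma(X_b,\ u\mapsto X_{gu})$ |
| $\mathsf{plus}(b,c)$ | $X_b+X_c$ |
| $\mathsf{id}(b,u,v)$ | $\mathrm{Id}(X_b,u,v)$ |
| $\mathsf u_j$, for $j<i$ | $U_j$ |
| $\mathsf t_j(b)$, for $j<i$ | $I^j_b$ |
| any other number | the empty relation |

This formula is positive in $X$ and negative in $Y$. Let $I=I^i$ and $J=J^i$ be its paired fixed points, available at level $i$. Call $a$ *good* if $I_a=J_a$ and this relation is a PER. Put
$$U_i(a,a')\iff a\text{ and }a'\text{ are good and }I_a=I_{a'}.$$
Then $U_i$ is a PER and $a\mapsto I_a$ is a family over it.

To check closure under $\Pi$, suppose $b$ is good and $I_b(u,v)$ implies $U_i(gu,gv)$. By (6),
$$I_{\pi(b,g)}=\Pi(J_b,\ u\mapsto I_{gu}),\qquad J_{\pi(b,g)}=\Pi(I_b,\ u\mapsto J_{gu}).$$
Both equal the PER $\Pi(I_b,u\mapsto I_{gu})$. So $\pi(b,g)$ is good and decodes correctly.

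For $\sigma$, $\mathsf{plus}$ and $\mathsf{id}$, the two equations (6) apply the same PER construction to equal arguments. For the remaining constructors they have the same right-hand side. In every case the decoding depends only on the decodings of the argument codes, and on the equivalence classes of $u,v$ for $\mathsf{id}$. So the constructors respect equality. This verifies the rules for Tarski-style universes. All equations between codes with equal decodings hold as well, including those expressing cumulativity.

**Iterative sets.** In $\mathrm{FIX}^\mu[G]$, let $V$ be the least relation closed under
$$U_1(x_0,y_0)\wedge\forall u,v\,\big(J^1_{x_0}(u,v)\to V(x_1u,y_1v)\big)\ \to\ V(x,y).$$
This operator satisfies $(*)$. When its first conjunct holds, $J^1_{x_0}=I^1_{x_0}=J^1_{y_0}$ is a PER. Symmetry of $V$ follows by induction on $V(x,y)$. Transitivity follows by induction with the formula $\forall z(V(y,z)\to V(x,z))$.

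Interpret $\sup(a,b)$ by $\langle a,b\rangle$. For a step function $d$, interpret the recursor by a program $h$ with
$$hx\simeq d\,x_0\,x_1\,(\Lambda u.h(x_1u)).$$
Let $C$ be a family over $V$, and let $d,d'$ be related step functions, with recursors $h,h'$. Induction on $V$ gives $V(x,y)\to C_x(hx,h'y)$. This verifies elimination, and the displayed equation verifies computation.

We have modelled $\mathrm{ML}_n$ in $\mathrm{FIX}_n[G]$ and $\mathrm{ML}_1V$ in $\mathrm{FIX}^\mu[G]$.

### 5.4 Arithmetic in the model

Fix an arithmetical sentence $A$. Choose the formulas in (8) so that $G$ supplies a witness for each true instance of an existential subformula of $A$, and the index of a true disjunct for each true instance of a disjunction. Write $[B]$ for the PER interpreting $B$.

**Lemma 13.** *For every subformula $B(\vec z)$ of $A$, there is a program $t_B(\vec z)$ such that $\mathsf T[G]$ proves: if $B$, then $[B](t_B,t_B)$; and if $[B]$ is inhabited, then $B$.*

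*Proof.* Define
$$t_{a=b}=0,\qquad t_{B\wedge C}\simeq\langle t_B,t_C\rangle,\qquad t_{B\to C}=\Lambda u.t_C,\qquad t_{\forall xB}=\Lambda x.t_B.$$
For $\exists yB$, ask $G$ for a witness $y$ and return $\langle y,t_B(\vec z,y)\rangle$. For $B_0\vee B_1$, ask for an index $i$ and return $\langle i,t_{B_i}\rangle$.

We prove both assertions by simultaneous induction. Suppose $B\to C$ holds and $[B](u,v)$. Then $B$ holds, so $C$ holds, and so $[C](t_C,t_C)$. Thus the constant function $\Lambda u.t_C$ belongs to $[B\to C]$. Conversely, if $[B\to C]$ is inhabited and $B$ holds, applying an inhabitant to $t_B$ gives an inhabitant of $[C]$. Hence $C$ holds.

Equations are correct because the interpretation of a primitive recursive term computes its value. The other cases follow directly from the definitions and (8). ∎

**Proof of Theorem 3.** Suppose $\mathrm{ML}_n$ proves $A$. Then $\mathrm{FIX}_n[G]$ proves that $[A]$ is inhabited, so it proves $A$ by Lemma 13. By Lemma 12 and Proposition 11, $\mathrm{HA}+\mathrm{TI}(<\gamma_n)\vdash A$. The intensional theory is interpreted in $\mathrm{ML}_n$, and by (Q3) it proves every theorem of $\mathrm{HA}+\mathrm{TI}(<\gamma_n)$. Taking unions completes (a).

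The same argument with $\mathrm{FIX}^\mu$ shows that every arithmetical theorem of $\mathrm{ML}_1V$ is provable in $\mathrm{HA}+\mathrm{TI}(<\beta_1)$.

Under Aczel's interpretation, $\omega$ is indexed by $N$, and two of its elements are extensionally equal exactly when their indices are equal. By induction, the set-theoretic and type-theoretic primitive recursive functions agree. Quantifiers over $\omega$ become $\Pi$ and $\Sigma$ over $N$. So the interpretation preserves arithmetical sentences up to equivalence, and (Q5) gives the same upper bound for $\mathrm{CZF}+\mathrm{RDC}$.

Finally, by (Q5), CZF defines the accessible part of every arithmetical relation as a class, with full induction. By (Q4), it proves $\mathrm{TI}(<\beta_1)$. This proves (b). ∎

The proof also shows that the bounds in Proposition 11 are exact. It does not cover universes closed under W-types.
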